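\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pic}{Pic}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\f}{\mathfrak f}
\newcommand{\Af}{\mathbb A_{\mathrm f}}
\newcommand{\Vf}{V_{\mathrm f}}
\newcommand{\GG}{\mathbf G}
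\newcommand{\TT}{\mathbf T}
\renewcommand{\O}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tA}{\mathrm A}
\newcommand{\tB}{\mathrm B}
\newcommand{\tC}{\mathrm C}
\newcommand{\tD}{\mathrm D}
\newcommand{\tE}{\mathrm E}
\newcommand{\tF}{\mathrm F}
\newcommand{\tG}{\mathrm G}
\newcommand{\bs}{\backslash}
\newcommand{\kb}{\bar k}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\bL}{\overline\Lambda}

\begin{document}

\title{Locally symmetric manifolds with prescribed first homology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be an irreducible symmetric space of noncompact type and rank at least two. The first homology group of a finite volume manifold covered by $X$ is known to be finite. We show that, for each such $X$, every finite abelian group occurs, including the trivial one. For most $X$ the manifolds can be chosen compact. We also show that $\SL_n(\Z)$ has a torsion-free perfect subgroup of finite index exactly when $n\ge 4$.
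\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $X$ be an irreducible symmetric space of noncompact type. An \emph{$X$-manifold} is a complete connected Riemannian manifold of finite volume with universal cover $X$. When $X$ is the hyperbolic $3$-space, every finitely generated abelian group is the first homology group of a compact $X$-manifold \cite{Myers}. Sun showed moreover that every finite abelian group is a direct summand of the first homology of some finite cover of any given compact hyperbolic $3$-manifold \cite{Sun}. When the rank of $X$ is at least two, the flexible constructions behind these results are not available, and Kazhdan's property (T) forces the first homology to be finite \cite{Kazhdan}. This leaves the following problem:

\begin{question}
Let $X$ have rank at least two. Which finite abelian groups are of the form $H_1(M,\Z)$ for an $X$-manifold $M$? In particular, can $H_1(M,\Z)$ vanish?
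\label{question}
\end{question}

There is no shortage of perfect lattices, the groups $\SL_n(\Z)$ with $n\ge3$ being the first examples. The difficulty is that the fundamental group of $M$ has to be torsion-free, and the usual ways of removing torsion create homology. For instance, the principal congruence subgroup of odd prime level $p$ in $\SL_n(\Z)$ has abelianization $(\Z/p)^{n^2-1}$ \cite{LeeSzc}. The more economical torsion-free subgroups of Belolipetsky and Emery \cite{BelEme} are dense in a nontrivial pro-$p$ group, so they too map onto $\Z/p$. Lattices defined by division algebras often have a prosolvable $p$-adic closure, and for this reason the first homology of a fake projective plane is never zero \cite[Section~10]{PraYeu}. As far as we know, even the second part of Question~\ref{question} has not been answered before.

The isometry group of $X$ is locally isomorphic to the group of real or complex points of an absolutely simple algebraic group. We call the type of this group the \emph{type} of $X$. Our main result answers Question~\ref{question} for all $X$:

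\begin{theorem}
Let $X$ be an irreducible symmetric space of noncompact type and rank at least two, and let $A$ be a finite abelian group. Then there exist noncompact $X$-manifolds $M$ of arbitrarily large volume with $H_1(M,\Z)\cong A$. There also exist compact ones, provided that $X$ is not of type $\tA_2$ or $\tE_6$ and is not $\SL_n(\mathbb H)/\Sp(n)$.
\label{thm:main}
\end{theorem}

We do not settle the compact case for the excluded spaces. They are those for which we lack a cocompact lattice known to have the congruence subgroup property. For Hermitian $X$ of rank at least three, the theorem produces aspherical smooth projective varieties whose Picard group is $\Z\oplus A$ (see Section~\ref{sec:picard}).

Outside the two smallest types we can say exactly which lattices contain the required subgroups. The terminology is recalled in Section~\ref{sec:defns}.

\begin{theorem}
Let $\GG$ be a simply connected absolutely almost simple group over a number field $k$, not of type $\tA_1$ or $\tA_2$, such that $\GG(k\otimes_\Q\R)$ is noncompact and the congruence kernel is finite. For an arithmetic subgroup $\Lambda\subset\GG(k)$ the following are equivalent:
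\begin{enumerate}[\rm (i)]
\item there is no finite place $v$ for which the closure of $\Lambda$ in $\GG(k_v)$ is prosolvable;
\item $\Lambda$ has a perfect subgroup of finite index;
\item every finite abelian group is the abelianization of torsion-free subgroups of $\Lambda$ of arbitrarily large finite index.
\end{enumerate}
\label{thm:arith}
\end{theorem}

The restriction concerning type $\tA_2$ cannot be dropped. We will see that every perfect subgroup of finite index in $\SL_3(\Z)$ contains an element of order $3$. This gives:

\begin{corollary}
Let $n\ge2$. The group $\SL_n(\Z)$ has a torsion-free perfect subgroup of finite index if and only if $n\ge4$.
\label{cor:SLn}
\end{corollary}

The paper is organized as follows. Section~\ref{completions} contains what we need about completions of arithmetic groups. The main construction is in Section~\ref{construction}. As in \cite[Sections~2.2 and 2.3]{BelEme}, torsion is removed by imposing, at two places, conditions that no element of prime order can satisfy simultaneously. In that paper the two local groups are Sylow subgroups for different primes, so the conflict is between the \emph{orders} of elements. A nontrivial perfect compact subgroup of $\GG(k_v)$ contains involutions whenever $v$ is odd, so we need in addition a conflict between \emph{conjugacy classes}. We obtain it by mapping the binary icosahedral group to $\GG$ through two homomorphisms $\SL_2\to\GG$ whose Dynkin indices are consecutive integers. In Section~\ref{main-proof} we choose suitable algebraic groups and deduce Theorem~\ref{thm:main} for all types other than $\tA_2$.

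In type $\tA_2$ the available indices are $1$ and $4$, and elements of order $3$ escape the construction. In Section~\ref{A2} we exclude them from certain unitary groups by means of Hilbert reciprocity, which completes the proof of Theorem~\ref{thm:main}. The same section treats $\SL_3(\Z)$.

\section{Completions of arithmetic groups}
\label{completions}

\subsection{}
\label{sec:defns}

In this section and the next, $\GG\subset\SL_N$ is a simply connected absolutely almost simple group over a number field $k$, with $\GG(k\otimes_\Q\R)$ noncompact. Let $\Vf$ be the set of finite places of $k$ and $\Af$ the ring of finite ad\`eles. To $v\in\Vf$ are attached the completion $k_v$, its ring of integers $\O_v$, the residue field $\f_v$ and the residue characteristic $p_v$. We put $\GG(\O_v)=\GG(k_v)\cap\SL_N(\O_v)$.

For a profinite group $K$, the commutator subgroup and the derived series are always understood to be closed. We write $K^\ab$ for the abelianization and call $K$ \emph{perfect} if $K^\ab=1$. For almost all $v$ the group $\GG(\O_v)$ is perfect. Indeed, it maps onto the perfect group $\GG(\f_v)$, and the other quotients of its congruence filtration are copies of the Lie algebra over $\f_v$, which is a nontrivial irreducible $\GG(\f_v)$-module.

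Let $\Lambda\subset\GG(k)$ be an \emph{arithmetic subgroup}, that is, a subgroup commensurable with the group of integral points. It is finitely generated, and by strong approximation its closure $\bL$ in $\GG(\Af)$ is compact and open \cite[Chapters~4 and~7]{PlaRap}. The profinite completion $\hL$ comes with a surjection
\[
\pi\colon\hL\to\bL,
\]
whose kernel $C$ is the \emph{congruence kernel}. Whether $C$ is finite does not depend on the choice of $\Lambda$. \emph{We assume until the end of Section~\ref{construction} that it is finite.}

If $K$ is an open subgroup of $\hL$, then $\Gamma=\Lambda\cap K$ has the same index in $\Lambda$ and its profinite completion is $K$. Since $\Gamma$ is finitely generated,
\begin{align}
\Gamma^\ab\cong K^\ab\quad\text{whenever $K^\ab$ is finite.}
\label{eq:ab}
\end{align}

\subsection{}

A finite congruence kernel only interferes with finitely many places.

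\begin{lemma}
There are a finite set $S\subset\Vf$, a profinite group $B$ and an isomorphism
\begin{align}
\hL\cong B\times\prod_{v\in\Vf\smallsetminus S}\GG(\O_v)
\label{eq:split}
\end{align}
under which the $v$-component of any $\gamma\in\Lambda$ is $\gamma$ itself.
\label{lemma:split}
\end{lemma}

\begin{proof}
Choose an open normal subgroup $U\subset\hL$ with $U\cap C=1$. Put $K^S=\prod_{v\notin S}\GG(\O_v)$. For $S$ large enough the open group $\pi(U)$ contains $K^S$, and $\bL=K_S\times K^S$ with $K_S\subset\prod_{v\in S}\GG(k_v)$. The subgroups $B=\pi^{-1}(K_S)$ and $D=U\cap\pi^{-1}(K^S)$ are closed and normal in $\hL$, and $\pi$ maps $D$ isomorphically onto $K^S$. Hence $BD=\hL$ and $B\cap D\subset C\cap U=1$.
\end{proof}

\subsection{}

The following standard fact will be used twice.

\begin{lemma}
Let $U\subset\GG(k_v)$ be a compact open subgroup and let $x\in\GG(k_v)$ be noncentral. If a closed normal subgroup $N$ of $U$ contains $[u,x]$ for all $u\in U$, then $N$ is open.
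\label{lemma:open}
\end{lemma}

\begin{proof}
Regard $U$ as a Lie group over $\Q_{p_v}$. Its Lie algebra is simple, and the Lie algebra of $N$ is an ideal in it. So $N$ is either open or finite. If it is finite, the continuous map $u\mapsto[u,x]$ is trivial near the identity. Then $x$ centralizes an open subgroup of $\GG(k_v)$. Such a subgroup is Zariski dense, so $x$ is central, contrary to the assumption.
\end{proof}

\begin{lemma}
Conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:arith} are equivalent, for $\GG$ of any type.
\label{lemma:perfect}
\end{lemma}

\begin{proof}
Let $K_v$ be the closure of $\Lambda$ in $\GG(k_v)$. If (ii) holds, then $K_v$ has a nontrivial closed perfect subgroup, so it is not prosolvable.

Assume (i), and let $R$ be the intersection of the terms of the derived series of $\hL$. By compactness, a continuous surjection from $\hL$ to a profinite group maps $R$ onto the corresponding intersection in that group. Therefore $\pi(R)$ contains $\prod_{v\notin S}\GG(\O_v)$ for some finite set $S$.

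Let $v\in S$. The group $K_v$ has a finite nonsolvable quotient, in which the image of $R$ is nontrivial and perfect. So some $r\in\pi(R)$ has a noncentral component $r_v$. Let $U_v$ be the group of elements of $\bL$ whose components outside $v$ are trivial. It is normal in $\bL$ and open in $\GG(k_v)$. Its closed normal subgroup $\pi(R)\cap U_v$ contains $[u,r]=[u,r_v]$ for all $u\in U_v$, hence is open by Lemma~\ref{lemma:open}.

Thus $\pi(R)$ is open in $\bL$. As $C$ is finite, $R$ is open in $\hL$. Consequently the derived series stabilizes, and $R$ is perfect. By \eqref{eq:ab}, so is $\Lambda\cap R$.
\end{proof}

\section{Construction of torsion-free subgroups}
\label{construction}

From now on the absolute rank of $\GG$ is at least two.

\subsection{}

We first enlarge a finite group to a compact open group without changing its abelianization.

\begin{lemma}
Let $Q$ be a finite group and $T\subset\Vf$ a finite set with $p_v\nmid|Q|$ for $v\in T$. For $v\in T$ let $\rho_v\colon Q\to\GG(\O_v)$ be a homomorphism whose image is not contained in the center of $\GG$, and suppose that $\rho=(\rho_v)_{v\in T}$ is injective. Then there are open pro-$p_v$ subgroups $N_v\subset\GG(\O_v)$, normalized by $\rho_v(Q)$, such that the group
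\[
K=\Big(\prod_{v\in T}N_v\Big)\rtimes\rho(Q)\ \subset\ \prod_{v\in T}\GG(\O_v)
\]
satisfies $K^\ab\cong Q^\ab$.
\label{lemma:thicken}
\end{lemma}

\begin{proof}
Let $U_v$ be the kernel of the reduction $\GG(\O_v)\to\SL_N(\f_v)$. It is an open pro-$p_v$ subgroup, on which $Q$ acts by conjugation through $\rho_v$. Let $N_v$ be the closure of $[U_v,Q]$. This is a $Q$-invariant normal subgroup of $U_v$, and it is open by Lemma~\ref{lemma:open}. The product defining $K$ is semidirect because $p_v\nmid|Q|$.

If $Q$ acts on a finite $p$-group $P$ and $p\nmid|Q|$, then $[[P,Q],Q]=[P,Q]$ \cite[Theorem~5.3.6]{Gor}. Applying this to the congruence quotients of $U_v$, we find that $[N_v,Q]$ is dense in $N_v$. So each $N_v$ lies in the commutator subgroup of $K$.
\end{proof}

\subsection{}
\label{sec:dynkin}

Fix a maximal torus $\TT$ of $\GG$ over an algebraic closure $\kb$, with cocharacter lattice $Y$ and Weyl group $W$. Since $\GG$ is simply connected, $Y$ is spanned by the coroots. Let $q$ be the $W$-invariant quadratic form on $Y$ that takes the value $1$ on the short coroots, that is, on the coroots of the long roots. For every root $\alpha$ and every $y\in Y$ we have
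\[
q(\alpha^\vee)\in\{1,2,3\},\qquad q(\alpha^\vee+y)-q(\alpha^\vee)-q(y)=q(\alpha^\vee)\langle\alpha,y\rangle .
\]
It follows that $q$ is integer valued, and so for every prime $\ell$
\begin{align}
q(y+\ell y')\equiv q(y)\pmod\ell\qquad(y,y'\in Y).
\label{eq:cong}
\end{align}

Let $\varphi\colon\SL_2\to\GG$ be a homomorphism over $\kb$ with $\varphi(\mathrm{diag}(t,t^{-1}))=\lambda(t)$, where $\lambda\in Y$. The number $q(\varphi)=q(\lambda)$ is the \emph{Dynkin index} of $\varphi$ \cite{Dynkin}.

\begin{lemma}
Let $\varphi_1,\varphi_2$ be two such homomorphisms, and let $x\in\SL_2(\kb)$ have prime order $\ell$. If $\varphi_1(x)$ and $\varphi_2(x)$ are conjugate in $\GG(\kb)$, then $q(\varphi_1)\equiv q(\varphi_2)\pmod\ell$.
\label{lemma:dynkin}
\end{lemma}

\begin{proof}
We may assume that $x=\mathrm{diag}(\zeta,\zeta^{-1})$, with $\zeta$ a primitive $\ell$th root of unity. Then $\varphi_i(x)=\lambda_i(\zeta)$. Elements of $\TT$ that are conjugate in $\GG(\kb)$ are conjugate under $W$, so $\lambda_1(\zeta)=(w\lambda_2)(\zeta)$ for some $w\in W$. This means that $\lambda_1-w\lambda_2\in\ell Y$, and \eqref{eq:cong} applies.
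\end{proof}

Each root $\alpha$ gives a homomorphism $\varphi_\alpha\colon\SL_2\to\GG$ with cocharacter $\alpha^\vee$. It is injective: $q(\alpha^\vee)$ is not divisible by $4$, so $\alpha^\vee\notin2Y$ and $\alpha^\vee(-1)\ne1$. If $\alpha$ and $\beta$ are orthogonal and $\alpha\pm\beta$ are not roots, then the images of $\varphi_\alpha$ and $\varphi_\beta$ commute, and the pointwise product $\varphi_\alpha\varphi_\beta$ is a homomorphism of index $q(\alpha^\vee)+q(\beta^\vee)$. We choose $\varphi_1$ and $\varphi_2$ according to Table~\ref{tab:pairs}. In each case $\varphi_1$ is injective and the kernel of $\varphi_2$ is contained in $\{\pm1\}$.

\begin{table}[ht]
\def\arraystretch{1.25}
\centering
\begin{tabular}{l|l|c|c|c}
\hline
type & roots & $\varphi_1$ & $\varphi_2$ & indices\\ \hline
$\tA$, $\tD$, $\tE$ of rank $\ge3$ & $\alpha,\beta$ simple, not adjacent & $\varphi_\alpha$ & $\varphi_\alpha\varphi_\beta$ & $1,\ 2$\\
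$\tB$, $\tC$, $\tF_4$ & $\alpha$ long, $\beta$ short & $\varphi_\alpha$ & $\varphi_\beta$ & $1,\ 2$\\
$\tG_2$ & $\alpha$ long, $\beta$ short, $\alpha\perp\beta$ & $\varphi_\beta$ & $\varphi_\alpha\varphi_\beta$ & $3,\ 4$\\
$\tA_2$ & $\alpha$ arbitrary & $\varphi_\alpha$ & $\mathrm{Sym}^2$ & $1,\ 4$\\
\hline
\end{tabular}
\vspace{0.4cm}
\caption{Two homomorphisms $\SL_2\to\GG$ and their Dynkin indices}
\label{tab:pairs}
\end{table}

\subsection{}

We now put these pieces together.

\begin{proposition}
Let $\Lambda\subset\GG(k)$ be a perfect arithmetic subgroup. If $\GG$ has type $\tA_2$, suppose that $\Lambda$ has no element of order $3$. Then for every finite abelian group $A$ there are torsion-free subgroups $\Gamma\subset\Lambda$ of arbitrarily large finite index with $\Gamma^\ab\cong A$.
\label{prop:construction}
\end{proposition}

\begin{proof}
Decompose $\hL$ as in \eqref{eq:split}. Since $\Lambda$ is perfect, so are all the factors.

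Let $Q\subset\SL_2(\kb)$ be the binary icosahedral group, a perfect group of order $120$. Both $\varphi_1(Q)$ and $\varphi_2(Q)$ are nonabelian, so neither lies in the center of $\GG$. Next, write $A\cong A_1\times\dots\times A_s$, where each $A_i$ is a nontrivial finite subgroup of $\kb^\times$ (with $s=0$ if $A$ is trivial). Let $\alpha$ be a long root. As the root system is irreducible of rank at least two, there is a root $\beta$ with $\langle\beta,\alpha^\vee\rangle=1$. Hence $\alpha^\vee$ embeds each $A_i$ in $\GG(\kb)$ as a noncentral subgroup.

The finitely many matrices in $\varphi_1(Q)$, $\varphi_2(Q)$ and $\alpha^\vee(A_i)$ have their entries in a finite extension $E$ of $k$. Infinitely many places of $k$ split completely in $E$. Among them choose $v,w,u_1,\dots,u_s\notin S$, with distinct residue characteristics not dividing $30|A|$, and such that all these entries are integral above the chosen places. Fix $k$-embeddings of $E$ in the corresponding completions.

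Lemma~\ref{lemma:thicken}, applied to $\rho_v=\varphi_1|_Q$ and $\rho_w=\varphi_2|_Q$, gives a perfect open subgroup
\[
K_0=(N_v\times N_w)\rtimes\rho(Q)\ \subset\ \GG(\O_v)\times\GG(\O_w).
\]
Applied to $\alpha^\vee|_{A_i}$, it gives an open subgroup $K_i\subset\GG(\O_{u_i})$ with $K_i^\ab\cong A_i$. Let
\[
K=B\times K_0\times K_1\times\dots\times K_s\times\prod_u\GG(\O_u)\ \subset\ \hL,
\]
where $u$ runs over the remaining places outside $S$, and let $\Gamma=\Lambda\cap K$. Then $K^\ab\cong A$, and so $\Gamma^\ab\cong A$ by \eqref{eq:ab}.

Suppose that $\gamma\in\Gamma$ has prime order $\ell$. By Lemma~\ref{lemma:split} we have $(\gamma,\gamma)\in K_0$. If $\ell\nmid120$, the image of $(\gamma,\gamma)$ in $Q$ is trivial. Then $\gamma$ lies in both $N_v$ and $N_w$, so that $\ell=p_v=p_w$, which is false. (This is the argument of \cite[Section~2.3]{BelEme}.)

If $\ell\mid120$, then $\ell\ne p_v,p_w$, and an $\ell$-Sylow subgroup of $\rho(Q)$ is an $\ell$-Sylow subgroup of the profinite group $K_0$. So $(\gamma,\gamma)$ is conjugate in $K_0$ to $\rho(x)$ for some $x\in Q$ of order $\ell$. In other words, $\gamma$ is conjugate to $\varphi_1(x)$ in $\GG(k_v)$ and to $\varphi_2(x)$ in $\GG(k_w)$. By the Nullstellensatz, two elements of $\GG(E)$ that become conjugate over some extension of $E$ are conjugate over $\kb$. Hence $\varphi_1(x)$ and $\varphi_2(x)$ are conjugate in $\GG(\kb)$. By Lemma~\ref{lemma:dynkin} and Table~\ref{tab:pairs}, this can only happen if $\GG$ has type $\tA_2$ and $\ell=3$, which we have excluded. Thus $\Gamma$ is torsion-free.

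Finally, the reduction of $\Gamma$ modulo $v$ has order at most $120$, while for almost all $v$ the reduction of $\Lambda$ is the whole of $\GG(\f_v)$. So $[\Lambda:\Gamma]$ tends to infinity with $|\f_v|$.
\end{proof}

Proposition~\ref{prop:construction} shows that (ii) implies (iii) in Theorem~\ref{thm:arith}. The converse follows by taking the trivial group. Together with Lemma~\ref{lemma:perfect}, this proves Theorem~\ref{thm:arith}.

\section{Proof of Theorem~\ref{thm:main} for types other than $\tA_2$}
\label{main-proof}

Let $X$ be as in Theorem~\ref{thm:main}, not of type $\tA_2$. We say that $X$ is \emph{complex} if its isometry group is locally isomorphic to a complex Lie group, and \emph{real} otherwise. We look for a group $\GG/k$ that is compact at all archimedean places but one, has symmetric space $X$ at that place, and satisfies the hypotheses of Theorem~\ref{thm:arith}.

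\subsection{}
\label{sec:csp}

We use the following cases of the congruence subgroup property. Let $\GG$ be simply connected and absolutely almost simple over a number field $k$, of rank at least two over some archimedean completion. Then the congruence kernel is finite if one of these conditions holds:
\begin{enumerate}[(a)]
\item $\GG$ is isotropic over $k$ (Raghunathan \cite{Rag});
\item $\GG$ has type $\tB_n$, $\tC_n$ $(n\ge2)$, $\tD_n$ $(n\ge5)$, $\tE_7$, $\tE_8$, $\tF_4$ or $\tG_2$, or is the special unitary group of a hermitian form in at least $4$ variables over a quadratic extension of $k$ (see \cite[Theorem~9.23]{PlaRap});
\item $\GG$ is the spin group of a quadratic form in at least $8$ variables (Kneser \cite{Kneser}).
\end{enumerate}
Some of these results are stated as centrality of the congruence kernel, which implies its finiteness; see \cite[Section~9.5]{PlaRap} and \cite{PraRap}.

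\subsection{}
\label{sec:local}

To obtain an arithmetic subgroup satisfying condition (i) of Theorem~\ref{thm:arith}, it suffices to find for each $v\in\Vf$ a compact open subgroup $K_v\subset\GG(k_v)$ that is not prosolvable. Indeed, we may take $K_v=\GG(\O_v)$ for almost all $v$, and then by strong approximation $\Lambda=\GG(k)\cap\prod_vK_v$ is dense in each $K_v$. Such a group $K_v$ exists in two situations.

First, it exists if $\GG$ splits over $k_v$. The group of $\O_v$-points of the Chevalley scheme then maps onto a finite Chevalley group of rank at least two, which is never solvable.

Second, it exists if $\GG$ is isotropic over $k_v$ and $|\f_v|\ge4$. By the Jacobson--Morozov theorem there is a nontrivial homomorphism $\SL_2\to\GG$ over $k_v$. The image of $\SL_2(\O_v)$ is compact and has the simple quotient $\PSL_2(\f_v)$, and we take for $K_v$ any compact open subgroup that contains it.

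\subsection{}
\label{sec:noncompact}

We begin with the groups that give noncompact manifolds. If $X$ is complex, let $\GG$ be the split group of the same type over $\Q(\sqrt{-1})$.

Suppose that $X$ is real. Let $\mathfrak g$ be the split simple Lie algebra over $\Q$ of the same type, with Chevalley generators $e_i,f_i,h_i$. Let $\omega$ be the involution of $\mathfrak g$ with $\omega(e_i)=-f_i$. By the classification of real forms in terms of Vogan diagrams \cite[Chapter~VI]{Knapp}, the Cartan involution of $X$ can be represented by a nontrivial involution $\theta$ of the shape
\[
\theta(e_i)=\varepsilon_ie_{\delta(i)},\qquad\theta(f_i)=\varepsilon_if_{\delta(i)},
\]
where $\delta$ is a symmetry of the Dynkin diagram with $\delta^2=1$, and $\varepsilon_i=\varepsilon_{\delta(i)}=\pm1$. It commutes with $\omega$. Twisting complex conjugation by $\omega$ gives the compact real form, and twisting it by $\theta\omega$ gives the real form with symmetric space $X$.

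For a number field $k$ and $b\in k^\times$, let $\chi_b\colon\mathrm{Gal}(\kb/k)\to\Z/2$ be the character of $k(\sqrt b)/k$. For $b,c\in k^\times$, let $\GG_{b,c}$ be the simply connected $k$-group whose Lie algebra is the twist of $\mathfrak g$ by the cocycle
\[
\sigma\mapsto\omega^{\chi_b(\sigma)}\theta^{\chi_c(\sigma)} .
\]
At a real place where $b<0$, this group is compact if $c>0$ and has symmetric space $X$ if $c<0$.

Take $k=\Q$ and $\GG=\GG_{-23,-23}$. Its Lie algebra contains every element of $\mathfrak g$ fixed by $\theta\omega$. If $\delta(i)\ne i$ for some $i$, then $h_i-h_{\delta(i)}$ is such an element. If $\delta$ is trivial, then $\varepsilon_i=-1$ for some $i$, and $e_i+f_i$ is such an element. In both cases its adjoint action has a nonzero rational eigenvalue. A rational eigenvector for this eigenvalue is nilpotent, so $\GG$ is isotropic over $\Q$. Moreover, $-23$ is a square in $\Q_2$ and in $\Q_3$, so $\GG$ splits over these two fields.

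In both the real and the complex case, $\GG$ is therefore covered by (a), and Section~\ref{sec:local} applies at every finite place.

\subsection{}
\label{sec:compact}

For compact manifolds we take $k=\Q(\sqrt5)$ if $X$ is real, and $k=\Q(\sqrt[4]5)$ if $X$ is complex. The second field has exactly one complex place. Since $2$ and $3$ are inert in $\Q(\sqrt5)$, all residue fields of $k$ have at least four elements. We choose $\GG$ as follows.

If $X$ is not of type $\tA$, $\tD_4$ or $\tE_6$, let $\GG=\GG_{-1,\sqrt5}$ in the real case. In the complex case let $\GG=\GG_{-1,1}$, whose definition does not involve $\theta$.

If $X$ has type $\tD_4$, let $\GG=\Spin(f)$, where $f$ is a diagonal quadratic form in $8$ variables. For the symmetric space of $\SO(r,8-r)$ the coefficients are $1$, repeated $r$ times, and $\sqrt5$, repeated $8-r$ times. For $\SO_8(\C)$ they are all equal to $1$.

If $X$ has type $\tA_{n-1}$ with $n\ge4$, let $\GG=\SU(h)$, where $h$ is a diagonal hermitian form in $n$ variables over a quadratic extension $L/k$. For $\SU(r,n-r)$ take $L=k(\sqrt{-1})$, with coefficients $1$, repeated $r$ times, and $\sqrt5$, repeated $n-r$ times. For $\SL_n(\R)$ take $L=k\big(\sqrt{-\sqrt5}\big)$, and for $\SL_n(\C)$ take $L=k(\sqrt{-1})$, with all coefficients equal to $1$.

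This covers all the spaces in the second assertion of Theorem~\ref{thm:main}. In each case $\GG$ is compact at some real place, hence anisotropic over $k$, and its congruence kernel is finite by (b) or (c). Over a $p$-adic field the only anisotropic simply connected absolutely almost simple groups are the groups $\SL_1(D)$ with $D$ a division algebra \cite[Theorem~6.5]{PlaRap}. None of our groups takes this form over a completion, so Section~\ref{sec:local} again applies at every finite place.

\subsection{}
\label{sec:conclusion}

Let $\GG$ be one of the groups of Sections~\ref{sec:noncompact} and~\ref{sec:compact}. Theorem~\ref{thm:arith} provides torsion-free subgroups $\Gamma$ with $\Gamma^\ab\cong A$, of arbitrarily large index in a fixed arithmetic subgroup. Such a group $\Gamma$ acts properly discontinuously on $X$, and it acts freely because it is torsion-free. The manifold $M=\Gamma\bs X$ has finite volume, and it is compact exactly when $\GG$ is anisotropic over $k$ \cite[Chapter~4]{PlaRap}. Since $H_1(M,\Z)=\Gamma^\ab$, Theorem~\ref{thm:main} holds for $X$.

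\begin{rmk}
For the spaces of type $\tE_6$ and for $\SL_n(\mathbb H)/\Sp(n)$ with $n\ge3$, the groups $\GG_{-1,\sqrt5}$ and $\GG_{-1,1}$ are still isotropic at all finite places. In type $\tA$ this is because they split over an extension of degree at most $4$. So Serre's conjecture on the finiteness of the congruence kernel would give compact manifolds in these cases as well.
\end{rmk}

\subsection{}
\label{sec:picard}

Suppose that $X$ is Hermitian of rank at least three, and let $M$ be one of the compact manifolds just constructed. It is a smooth projective variety. In degrees below the rank of $X$, the Betti numbers of $M$ agree with those of the compact dual \cite[Chapter~VII]{BorWal}. Thus $b_1(M)=0$ and $b_2(M)=1$, and consequently $H^1(M,\O_M)=H^2(M,\O_M)=0$. The exponential sequence and the universal coefficient theorem give
\[
\Pic(M)\cong H^2(M,\Z)\cong\Z\oplus A .
\]

\section{Elements of order three in type $\tA_2$}
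\label{A2}

\subsection{}

The spaces that remain are $\SL_3(\R)/\SO(3)$ and $\SL_3(\C)/\SU(3)$. Let $k=\Q$ for the first and $k=\Q(\sqrt{-1})$ for the second, and put $L=k(\sqrt{145})$. Since $145=5\cdot29\equiv1\pmod{24}$, the archimedean place of $k$ and the places above $2$ and $3$ split in $L$. The ramified places are those above $5$ and $29$. Let $\GG=\SU(h)$, where $h$ is the hermitian form
\[
h(x,y)=x_1\bar y_3+x_2\bar y_2+x_3\bar y_1
\]
on $L^3$, whose standard basis we denote by $e_1,e_2,e_3$. The group $\GG$ has the required symmetric space. It is isotropic over $k$, so its congruence kernel is finite by (a) of Section~\ref{sec:csp}.

Fix one place $v_0$ of $k$ above $5$. Then $k_{v_0}=\Q_5$. For $v\in\Vf$ let $R_v=\O_L\otimes_{\O_k}\O_v$. At the ramified places, $\varpi=\sqrt{145}$ is a uniformizer of $R_v$. Define lattices
\[
\LL_v=R_v^3\quad(v\ne v_0),\qquad\LL_{v_0}=R_{v_0}e_1\oplus R_{v_0}e_2\oplus R_{v_0}\varpi e_3 .
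\]
Let $K_v$ be the stabilizer of $\LL_v$ in $\GG(k_v)$, and let $\Lambda=\GG(k)\cap\prod_vK_v$.

No $K_v$ is prosolvable. If $v$ splits in $L$, then $K_v\cong\SL_3(\O_v)$. If $v\ne v_0$ does not split, then $p_v\ge5$, and $K_v$ contains the special orthogonal group of $2x_1x_3+x_2^2$ over $\O_v$, which maps onto $\PGL_2(\f_v)$. Finally, $K_{v_0}$ contains $\SL_2(\Z_5)$, acting in the basis $e_1,\varpi e_3$ and fixing $e_2$.

\begin{lemma}
The group $\Lambda$ has no element of order $3$.
\label{lemma:no3}
\end{lemma}

\begin{proof}
Suppose that $\gamma\in\Lambda$ has order $3$. The polynomial $t^2+t+1$ is irreducible over $L$. So $L^3$ is the orthogonal sum of a line $Lx$ fixed by $\gamma$ and a plane on which $\gamma^2+\gamma+1=0$. Put $a=h(x,x)\in k^\times$. We will show that $-3a$ is a local norm from $L$ at every place except $v_0$, and is not one at $v_0$. This contradicts the product formula $\prod_v(-3a,145)_v=1$ for the Hilbert symbol.

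There is nothing to check at the split places. Let $v$ be nonsplit, so that $p_v\ge5$. The idempotent $(1+\gamma+\gamma^2)/3$ gives an orthogonal decomposition
\[
\LL_v=R_vx_v\oplus\LL_v',
\]
where $x_v$ is a multiple of $x$ and $\gamma^2+\gamma+1=0$ on $\LL_v'$. The element $a_v=h(x_v,x_v)$ differs from $a$ by a local norm. For $v\ne v_0$ the lattice $\LL_v$ is self-dual, so $a_v$ is a unit. This settles the unramified places, where all units are norms.

Let $v$ be ramified. Then $h$ reduces to a symmetric bilinear form $b$ on the $\f_v$-space $\LL_v/\varpi\LL_v$. If $y\in\LL_v'/\varpi\LL_v'$ and $b(y,y)=c$, the relation $y+\gamma y+\gamma^2y=0$ gives $b(y,\gamma y)=-c/2$. So
\begin{align}
\text{the Gram determinant of $y,\gamma y$ equals $3c^2/4$.}
\label{eq:gram}
\end{align}

If $v\ne v_0$, the form $b$ is nondegenerate of determinant $-1$, and we can choose $y$ with $c\ne0$. By \eqref{eq:gram}, the residues of $3a_v$ and $-1$ agree up to a square. Hence $-3a_v$ is a square in $k_v$, and in particular a norm.

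If $v=v_0$, then $b$ is the form $x_2y_2$, of rank one. By \eqref{eq:gram} it must vanish on $\LL_v'/\varpi\LL_v'$. So the residue of $a_v$ is a nonzero square in $\F_5$. Since $-3$ is not a square in $\F_5$, the unit $-3a_v$ is not a norm from the ramified extension $\Q_5(\varpi)$.
\end{proof}

By Lemma~\ref{lemma:perfect}, $\Lambda$ has a perfect subgroup of finite index. By Lemma~\ref{lemma:no3}, Proposition~\ref{prop:construction} applies to this subgroup. As in Section~\ref{sec:conclusion}, we obtain noncompact $X$-manifolds of arbitrarily large volume with first homology $A$. Theorem~\ref{thm:main} is now proved in all cases. \qed

\subsection{}

It remains to explain why $\SL_3(\Z)$ could not have been used instead.

\begin{proposition}
Every perfect subgroup $\Gamma$ of finite index in $\SL_3(\Z)$ contains an element of order $3$.
\label{prop:SL3}
\end{proposition}

We need three known facts. Here $O_p(H)$ is the largest normal $p$-subgroup of a finite group $H$.
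\begin{enumerate}[(1)]
\item If $H$ is a nontrivial perfect subgroup of $\SL_3(\F_p)$, then $H/O_p(H)$ is quasisimple, and its simple quotient is one of $\PSL_3(\F_p)$, $\PSL_2(\F_p)$, $\PSL_2(\F_7)$, $\mathfrak A_5$, $\mathfrak A_6$. For $p\le3$ we have $H=\SL_3(\F_p)$. This is part of the classical list of subgroups of $\PSL_3(\F_p)$; see \cite{Bloom} for odd $p$.
\item A closed subgroup of $\SL_3(\Z_3)$ that maps onto $\SL_3(\F_3)$ is the whole group \cite[Theorem~1.3]{Vasiu}.
\item A finite group in which all elements of order $3$ are central has a normal $3$-complement (It\^o; see \cite[Satz~IV.5.5]{Huppert}).
\end{enumerate}

\begin{proof}
Let $K$ be the closure of $\Gamma$ in $\prod_p\SL_3(\Z_p)$. It is open and perfect, and $\Gamma=\SL_3(\Q)\cap K$ by the congruence subgroup theorem \cite{BMS}. Write $K=K_S\times\prod_{p\notin S}\SL_3(\Z_p)$, where $S$ is a finite set of primes containing $2$ and $3$. We first find $g\in K_S$ such that $g^3=1$ and no component $g_p$ is scalar.

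The image $H_p$ of $K$ in $\SL_3(\F_p)$ is perfect. It is nontrivial, because a nontrivial pro-$p$ group is not perfect. By (1) and (2), $K_S$ projects onto $\SL_3(\Z_3)$. Let $K'$ be its projection to the factors with $p\ne3$. The only simple quotient of $\SL_3(\Z_3)$ is $\SL_3(\F_3)$, which by (1) is not a composition factor of $K'$. So $K_S=\SL_3(\Z_3)\times K'$ by Goursat's lemma. We take for $g_3$ the matrix $c$ of a cyclic permutation of the coordinates.

Let $F$ be the image of $K'$ in the product of the quasisimple groups $H_p/O_p(H_p)$, $p\in S\smallsetminus\{3\}$. The kernel of $K'\to F$ is a profinite group of order prime to $3$. The group $F$ is a perfect central extension of a subdirect product of nonabelian simple groups. Hence it is a central product of quasisimple groups $F_1,\dots,F_m$, whose orders are divisible by $3$ by (1). By (3), each $F_j$ has a noncentral element $z_j$ of order $3$. The product $z=z_1\cdots z_m$ has order $3$, and its image in every simple quotient of $F$ is nontrivial. By Sylow's theorem $z$ lifts to an element $(g_p)_{p\ne3}$ of order $3$ in $K'$. No $g_p$ is scalar, since its image in the simple quotient of $H_p$ is nontrivial.

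Put $g_p=c$ for $p\notin S$, so that $g\in K$. Every $g_p$ is a nonscalar matrix of order $3$ and determinant $1$, hence has characteristic polynomial $t^3-1$. Therefore $g_p=x_pcx_p^{-1}$ with $x_p\in\GL_3(\Q_p)$, and we take $x_p=1$ for $p\notin S$. The centralizer of $c$ contains the dilations of its fixed line, so we may assume that $\det x_p=1$. By strong approximation, $(x_p)_p=\kappa y$ with $\kappa\in K$ and $y\in\SL_3(\Q)$. Then $ycy^{-1}=\kappa^{-1}g\kappa$ is an element of order $3$ in $\SL_3(\Q)\cap K=\Gamma$.
\end{proof}

Corollary~\ref{cor:SLn} follows. For $n\ge4$ the group $\SL_n(\Z)$ is perfect and has trivial congruence kernel \cite{BMS}, so Theorem~\ref{thm:arith} applies. The case $n=3$ is Proposition~\ref{prop:SL3}. For $n=2$, the torsion-free subgroups of finite index are nontrivial free groups.

\end{document}
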